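\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\bC{{\mathbb{C}}}
\def\bD{{\mathbb{D}}}
\def\bE{{\mathbb{E}}}
\def\bR{{\mathbb{R}}}
\def\bT{{\mathbb{T}}}

\def\cC{{\mathcal{C}}}
\def\cJ{{\mathcal{J}}}
\def\cK{{\mathcal{K}}}
\def\cM{{\mathcal{M}}}
\def\cP{{\mathcal{P}}}
\def\cR{{\mathcal{R}}}
\def\cS{{\mathcal{S}}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hoffman--Wielandt theorem and distance to nilpotents]{A Hoffman--Wielandt theorem for arbitrary matrices and the distance to nilpotents}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the Hoffman--Wielandt theorem to arbitrary pairs of complex matrices, with no loss in the constant: the Hilbert--Schmidt inner products of two matrices are those of two random variables whose laws arise from the two eigenvalue distributions by balayage.
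We show that there is no further constraint independent of the dimension.
For every normal matrix $A$, this determines the limit of the normalized Hilbert--Schmidt distance from $A\otimes I_k$ to the nilpotents.
The limit is evaluated explicitly when the spectrum is the vertex set of a convex polygon.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
We write $\cM_n$ for the algebra of $n\times n$ complex matrices and $\tau$ for its normalized trace.
For $A,B\in\cM_n$, put $\langle A,B\rangle=\tau(B^*A)$ and $\lVert A\rVert_2=\langle A,A\rangle^{1/2}$.
The eigenvalue distribution of $A$ is $\mu_A=\frac1n\sum_j\delta_{\lambda_j}$, where the eigenvalues $\lambda_j$ are repeated according to algebraic multiplicity.
The distance from $A$ to the nilpotent matrices is denoted by $\nu(A)$ for the operator norm and by $\nu_2(A)$ for $\lVert\cdot\rVert_2$.
Clearly $\nu_2(A\otimes I_k)\leq\nu_2(A)\leq\nu(A)$.
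By Schur triangulation, computing $\nu_2(A)$ amounts to making the strictly upper triangular part of a unitary conjugate of $A$ as large as possible.

Which values can such distances take, given the eigenvalues of $A$?
For a projection $P$, MacDonald \cite{Mac} found $\nu(P)$ in rank one and Cramer \cite{C} in corank one.
Mori \cite{Mo} proved MacDonald's conjecture that rank one gives the least value among nonzero projections.
Izumi and Mori \cite{IM} then obtained $\nu(P)=\frac12\sec\frac{\pi\tau(P)}{1+2\tau(P)}$ for every nonzero projection in a finite factor.
For hermitian $A$, a basis in which $A$ has constant diagonal gives $\nu_2(A)^2=\frac12(\lVert A\rVert_2^2+\tau(A)^2)$.
All of these results concern spectra contained in a line.
We are not aware of a formula for a general normal matrix in either norm, even asymptotically.

The question is a case of a basic problem of perturbation theory: how close can two matrices with given eigenvalues be?
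Let $W_2$ be the quadratic Wasserstein distance.
Hoffman and Wielandt \cite{HW} proved in 1953 that
\begin{equation}\label{hw}
W_2(\mu_A,\mu_B)\leq\lVert A-B\rVert_2
\end{equation}
if $A$ and $B$ are normal.
If $B$ is arbitrary, \eqref{hw} holds with an extra factor $\sqrt2$ for hermitian $A$ \cite{K}, and with an extra factor $\sqrt n$ for normal $A$ \cite{S}; see \cite{XZ} for refinements.
The factor $\sqrt n$ cannot be lowered.
Indeed, the cyclic shift $U_n$ and the nilpotent shift $S_n$ satisfy $\lVert U_n-S_n\rVert_2=n^{-1/2}$, while the eigenvalues of $U_n$ lie on the unit circle and those of $S_n$ at its center.

Our aim is to show that this example exhibits the only way in which \eqref{hw} can fail.
Let $\cS$ be the cone of continuous subharmonic functions $\varphi\colon\bC\to\bR$ with $\varphi(z)=O(|z|^2)$ at infinity.
Let $\cP_2$ be the set of probability measures on $\bC$ with finite second moment.
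For $\mu,\alpha\in\cP_2$, we write $\mu\prec\alpha$, and call $\alpha$ a \emph{balayage} of $\mu$, if
\[
\int\varphi\,d\mu\leq\int\varphi\,d\alpha\qquad\text{for all }\varphi\in\cS.
\]
For example, $\alpha$ may be the law of a planar Brownian motion started from $\mu$ and stopped at a time of finite mean.
We write $\mu\prec X$ if the law of the random variable $X$ is a balayage of $\mu$.
Theorem \ref{main} below states that for \emph{any} two matrices $A,B\in\cM_n$ there are complex random variables $X,Y$ with
\begin{equation}\label{model}
\mu_A\prec X,\qquad\mu_B\prec Y,\qquad\lVert xA+yB\rVert_2^2=\bE|xX+yY|^2\quad(x,y\in\bC).
\end{equation}
It also states that every pair $(X,Y)$ satisfying the first two conditions is approximated by larger matrices with the same eigenvalue distributions.
So \eqref{model} is the complete list of dimension-free relations among $\mu_A$, $\mu_B$, $\lVert A\rVert_2$, $\lVert B\rVert_2$ and $\langle A,B\rangle$.
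If $A$ is normal, then $X$ must have law $\mu_A$.
Thus \eqref{model} contains \eqref{hw}.

Taking $B$ nilpotent, we obtain for every normal matrix $A$
\begin{equation}\label{formula}
\nu_2(A)^2\geq\lim_{k\to\infty}\nu_2(A\otimes I_k)^2=\inf_a\sum_{l\leq0}|\hat a(l)|^2,
\end{equation}
where $a$ runs over the measurable functions on the unit circle with distribution $\mu_A$ (Corollary \ref{normal}).
We evaluate the infimum when the spectrum is the vertex set of a convex polygon, and hence for all unitary matrices with at least three distinct eigenvalues (Corollary \ref{convex}).
We also find the exact distance from a normal element of the hyperfinite II$_1$ factor to the nilpotents (Corollary \ref{factor}).
These results concern $\lVert\cdot\rVert_2$.
For $\nu(A)$, and for $\nu_2(A)$ in a fixed dimension, they give only lower bounds.

The main step is Theorem \ref{psh}, a maximum principle for plurisubharmonic functions of the eigenvalues.
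Its proof starts from the first variation along similarity orbits, as in Kempf and Ness \cite{KN}, and finishes with a commutator identity for the second variation.
The idea of testing a second variation on components of the curvature comes from the work of Bourguignon and Lawson \cite{BL} on Yang--Mills fields.
The converse part of Theorem \ref{main} uses known tools, namely analytic discs \cite{Po,BS} and Toeplitz matrices.
Long \cite{L} recently used the same tools to prove the sharpness of a subharmonic comparison between the eigenvalues of one matrix $T$ and traces of functions of the hermitian matrices $\re(e^{i\theta}T)$.
That comparison, which builds on Hein\"avaara's measure \cite{H}, is the closest result known to us; we do not use it.

\section{Proofs}
We put $[X,Y]=XY-YX$ and $\ad_X=[X,\cdot\,]$.
The adjoint of $\ad_X$ for the inner product on $\cM_n$ is $\ad_{X^*}$.

\begin{lemma}\label{identity}
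Let $B,G\in\cM_n$ satisfy $[B,G]=0$ and $[B,B^*]=[G,G^*]$.
Put $C=[B,B^*]$, $F=[B,G^*]$, and
\[
Q(L)=\lVert[B,L]\rVert_2^2-\lVert[G,L]\rVert_2^2\qquad(L\in\cM_n).
\]
Then $Q(F)+2Q(C)=0$.
\end{lemma}
\begin{proof}
We have $Q(L)=\langle DL,L\rangle$, where
\[
D=\ad_{B^*}\ad_B-\ad_{G^*}\ad_G=\ad_B\ad_{B^*}-\ad_G\ad_{G^*}.
\]
The two expressions agree because $[B,B^*]=[G,G^*]$.
Note that $F^*=[G,B^*]$.
The Jacobi identity gives the first two of the following equations, and their adjoints are the other two:
\[
[B,C]=[G,F],\quad[G,C]=[B,F^*],\quad[B^*,C]=[G^*,F^*],\quad[G^*,C]=[B^*,F].
\]
Therefore
\[
\begin{split}
[B^*,[B,F]]&=-[C,F]+[B,[G^*,C]]\\
&=-2[C,F]+[G^*,[B,C]]=-2[C,F]+[G^*,[G,F]],
\end{split}
\]
that is, $DF=-2[C,F]$.
Similarly,
\[
\begin{split}
DC&=[B^*,[G,F]]-[G^*,[B,F^*]]\\
&=2[F,F^*]+[G,[B^*,F]]-[B,[G^*,F^*]]\\
&=2[F,F^*]+[G,[G^*,C]]-[B,[B^*,C]]=2[F,F^*]-DC,
\end{split}
\]
so $DC=[F,F^*]$.
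Hence $Q(C)=\tau(C[F,F^*])=\tau([C,F]F^*)=-\frac12Q(F)$.
\end{proof}

A positive semidefinite hermitian form $q$ on $\bC^2$ can be written as $q(z,w)=\sum_i|x_iz+y_iw|^2$.
We extend it to pairs of matrices by $q(A,B)=\sum_i\lVert x_iA+y_iB\rVert_2^2$, which does not depend on the representation.

\begin{theorem}\label{psh}
Let $\Phi\colon\cM_n\times\cM_n\to\bR$ be continuous and plurisubharmonic.
Assume that $\Phi(SAS^{-1},TBT^{-1})=\Phi(A,B)$ for all invertible $S,T$, and that $\Phi(A,B)\leq c(1+\lVert A\rVert_2+\lVert B\rVert_2)$ for some constant $c$.
If $q$ is positive definite, then $\Phi-q$ attains its maximum at a pair of diagonal matrices.
\end{theorem}
\begin{proof}
After multiplying the two variables by nonzero scalars, we may assume
\[
q(A,B)=\lVert A\rVert_2^2+\lVert B\rVert_2^2-2t\re\langle A,B\rangle,\qquad0\leq t<1.
\]
Put $s=\sqrt{1-t^2}$.
For $0<\varepsilon\leq1$, define
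\[
\Phi_\varepsilon(A,B)=\Phi(A,B)+\varepsilon\log(1+|\tau(B^2)|^2).
\]
The function $\Phi_\varepsilon-q$ attains its maximum, and its maximizers lie in a bounded set independent of $\varepsilon$.
Every limit point of maximizers as $\varepsilon\to0$ maximizes $\Phi-q$.
It is therefore enough to find a diagonal maximizer of $\Phi_\varepsilon-q$.
Let $(A,B)$ be any maximizer.

Replacing $B$ by $e^{rL}Be^{-rL}$ does not change $\Phi_\varepsilon$.
Differentiating $q$ at $r=0$, we get $\re\tau(L[B,(B-tA)^*])=0$ for every $L\in\cM_n$.
The same argument applies to $A$, so
\[
[B,B^*]=t[B,A^*],\qquad[A,A^*]=t[A,B^*].
\]
If $t=0$, then $A$ and $B$ are normal, and diagonalizing them separately finishes the proof.
Assume $t>0$.
Since $[B,A^*]^*=[A,B^*]$, the four terms in the display are all equal to $C:=[B,B^*]$.
Put $G=s^{-1}(B-tA)^*$.
Then $[B,G]=0$ and
\[
s^2[G^*,G]=[B-tA,B^*-tA^*]=C-2C+t^2C=-s^2C.
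\]
Thus Lemma \ref{identity} applies to $B$ and $G$, and we use its notation.

Fix $L\in\cM_n$, and put $V=-s^{-1}[G,L]^*$.
For $\zeta\in\bC$, consider
\[
A_\zeta=A+\zeta tV,\qquad B_\zeta=e^{\bar\zeta L}(B+\zeta V)e^{-\bar\zeta L}.
\]
We have
\[
B_\zeta=B+\zeta V+\bar\zeta[L,B]+|\zeta|^2[L,V]+\tfrac12\bar\zeta^2[L,[L,B]]+O(|\zeta|^3).
\]
Hence the mean of $q(A_\zeta,B_\zeta)-q(A,B)$ over the circle $|\zeta|=r$ equals
\[
r^2\bigl(q(tV,V)+\lVert[L,B]\rVert_2^2+2\re\langle[L,V],B-tA\rangle\bigr)+O(r^3).
\]
Here $q(tV,V)=s^2\lVert V\rVert_2^2=\lVert[G,L]\rVert_2^2$, and
\[
\langle[L,V],B-tA\rangle=s\,\tau([G,L]V)=-\lVert[G,L]\rVert_2^2.
\]
So this mean is $r^2Q(L)+O(r^3)$.

On the other hand, $\Phi_\varepsilon(A_\zeta,B_\zeta)=\Phi_\varepsilon(A+\zeta tV,B+\zeta V)$.
As $\Phi$ is plurisubharmonic, the mean of $\Phi_\varepsilon(A_\zeta,B_\zeta)-\Phi_\varepsilon(A,B)$ over the same circle is at least
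\[
\varepsilon r^2\frac{|2\tau(BV)|^2}{(1+|\tau(B^2)|^2)^2}+O(r^3).
\]
Moreover, $\tau(BV)=s^{-1}\langle F,L\rangle$.
The maximality of $(A,B)$ now gives a constant $c'>0$ such that
\[
Q(L)\geq c'|\langle F,L\rangle|^2\qquad\text{for every }L\in\cM_n.
\]
By Lemma \ref{identity}, $0=Q(F)+2Q(C)\geq c'\lVert F\rVert_2^4$.
Thus $B$ commutes with both $G$ and $G^*$, and hence with $C=[G,G^*]$.
It follows that $\lVert C\rVert_2^2=\tau([C,B]B^*)=0$.
So $B$ and $G$ are commuting normal matrices.
A unitary that diagonalizes them also diagonalizes $A=t^{-1}(B-sG^*)$, and conjugation by it preserves $\Phi_\varepsilon$ and $q$.
\end{proof}

We next need two facts on balayage.
Let $\cS_1$ be the set of $\varphi\in\cS$ with $\varphi(z)=O(|z|)$ at infinity.

\begin{lemma}\label{growth}
Let $\mu,\alpha\in\cP_2$.
If $\int\varphi\,d\mu\leq\int\varphi\,d\alpha$ for all $\varphi\in\cS_1$, then $\mu\prec\alpha$.
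\end{lemma}
\begin{proof}
Let $\varphi\in\cS$ satisfy $|\varphi(z)|\leq c(1+|z|^2)$ with $c>0$, and let $R\geq2$.
The convex function $\ell(z)=2cR^2+8cR(|z|-R)$ is larger than $\varphi$ for $|z|=R$ and smaller than $\varphi$ for $|z|\leq R/2$.
Define $\varphi_R=\max\{\varphi,\ell\}$ for $|z|\leq R$ and $\varphi_R=\ell$ elsewhere.
Then $\varphi_R\in\cS_1$, $|\varphi_R(z)|\leq40c(1+|z|^2)$, and $\varphi_R\to\varphi$ pointwise as $R\to\infty$.
The claim follows by dominated convergence.
\end{proof}

Recall that $W_2$ metrizes the topology on $\cP_2$ given by the integrals of continuous functions of at most quadratic growth \cite[Theorem 6.9]{V}.
Let $m$ be the normalized Lebesgue measure on the unit circle $\bT$.
We use the theorem of Poletsky \cite{Po} and Bu--Schachermayer \cite{BS} in the following form.
If $u\colon\bC\to\bR$ is continuous, then
\[
\tilde u(z)=\inf\Bigl\{\int u\circ p\,dm\Bigm|p\text{ is a polynomial},\ p(0)=z\Bigr\}
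\]
is subharmonic or identically $-\infty$.
The next lemma is a version of the approximation theorem of \cite{BS}.

\begin{lemma}\label{density}
Let $\mu=\frac1n\sum_{j=1}^n\delta_{\lambda_j}$ and $\alpha\in\cP_2$.
Then $\mu\prec\alpha$ if and only if $\alpha$ lies in the $W_2$-closure $\cJ$ of the set of measures $\frac1n\sum_j(p_j)_*m$, where the $p_j$ are polynomials with $p_j(0)=\lambda_j$.
\end{lemma}
\begin{proof}
The mean value inequality shows that every element of $\cJ$ is a balayage of $\mu$.

We check that $\cJ$ is convex.
Let $p,\tilde p$ be polynomials with the same constant term $\lambda$, let $E$ be the upper half of $\bT$, and let $N$ be even.
The function equal to $p(\zeta^N)$ on $E$ and to $\tilde p(\zeta^N)$ off $E$ has distribution $\frac12(p_*m+\tilde p_*m)$.
After subtracting $\lambda$, it is a fixed finite linear combination of the functions $1_E\zeta^{lN}$ and $1_{\bT\setminus E}\zeta^{lN}$ with $l\geq1$.
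So its $L^2$-distance from the polynomials with constant term $\lambda$ tends to $0$ as $N\to\infty$.
Thus the closed set $\cJ$ is midpoint convex, and hence convex.

Suppose that $\mu\prec\alpha$ and $\alpha\notin\cJ$.
The Hahn--Banach theorem gives a continuous real function $u$ of at most quadratic growth with
\[
\int u\,d\alpha<\inf_{\beta\in\cJ}\int u\,d\beta=\int\tilde u\,d\mu.
\]
In particular, $\tilde u$ is subharmonic.
Since $\tilde u\leq u$, radial mollifications of $\max\{\tilde u,-k\}$ form a sequence in $\cS$ that decreases to $\tilde u$.
Hence $\int\tilde u\,d\mu\leq\int\tilde u\,d\alpha\leq\int u\,d\alpha$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $A,B\in\cM_n$.
\begin{enumerate}[(i)]
\item There are square integrable complex random variables $X,Y$ on a common probability space such that $\mu_A\prec X$, $\mu_B\prec Y$, and
\[
\bE|xX+yY|^2=\lVert xA+yB\rVert_2^2\qquad(x,y\in\bC).
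\]
If $A$ is normal, then $X$ has law $\mu_A$.
If $B$ is normal, then $Y$ has law $\mu_B$.
\item Conversely, let $X,Y$ be any square integrable complex random variables on a common probability space with $\mu_A\prec X$ and $\mu_B\prec Y$.
Then there are $A_k,B_k\in\cM_{nk}$, $k\geq1$, such that $\mu_{A_k}=\mu_A$, $\mu_{B_k}=\mu_B$, and
\[
\lim_{k\to\infty}\lVert xA_k+yB_k\rVert_2^2=\bE|xX+yY|^2\qquad(x,y\in\bC).
\]
If $A$ is normal and $X$ has law $\mu_A$, one can take $A_k=A\otimes I_k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $\varphi\in\cS_1$, the continuous function $T\mapsto\int\varphi\,d\mu_T$ is plurisubharmonic on $\cM_n$.
Indeed, on any disc, $\varphi$ is the sum of the logarithmic potential of a positive measure and the real part of a holomorphic function $f$.
The function $\log|\det(T-wI)|$ is plurisubharmonic in $T$, and $\re\tau(f(T))$ is pluriharmonic.
Theorem \ref{psh} therefore gives
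\begin{equation}\label{dual}
\int\varphi\,d\mu_A+\int\psi\,d\mu_B-q(A,B)\leq\sup_{z,w\in\bC}\bigl(\varphi(z)+\psi(w)-q(z,w)\bigr)
\end{equation}
for all $\varphi,\psi\in\cS_1$ and all positive definite $q$.

For a probability measure $\pi$ on $\bC^2$ with finite second moment, let $\Gamma_\pi$ be the hermitian form $(x,y)\mapsto\int|xz+yw|^2\,d\pi(z,w)$.
For a hermitian form $\Gamma'$, the set $\cK(\Gamma')=\{\pi\mid\Gamma_\pi\leq\Gamma'\}$ is weakly compact, and the integral of a continuous function of at most linear growth is continuous on it.
Let $\Gamma$ be the form $(x,y)\mapsto\lVert xA+yB\rVert_2^2$.

Fix $\varphi_1,\dots,\varphi_d,\psi_1,\dots,\psi_d\in\cS_1$.
Let $\cC$ consist of the triples $(\Gamma',b,b')$, with $b,b'\in\bR^d$, for which some $\pi\in\cK(\Gamma')$ satisfies
\[
\int\varphi_i(z)\,d\pi\geq b_i,\qquad\int\psi_i(w)\,d\pi\geq b_i'\qquad(1\leq i\leq d).
\]
This is a closed convex subset of a finite-dimensional real vector space.
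It is stable under increasing $\Gamma'$ and under decreasing $b$ or $b'$.
We claim that it contains $(\Gamma,(\int\varphi_i\,d\mu_A)_i,(\int\psi_i\,d\mu_B)_i)$.
If not, strict separation gives a positive semidefinite $q$, and nonnegative combinations $\varphi$ of the $\varphi_i$ and $\psi$ of the $\psi_i$, for which \eqref{dual} fails.
It still fails after a small positive multiple of $|z|^2+|w|^2$ is added to $q$, which is a contradiction.

By the claim and the compactness of $\cK(\Gamma)$, a single $\pi\in\cK(\Gamma)$ satisfies
\[
\int\varphi(z)\,d\pi\geq\int\varphi\,d\mu_A,\qquad\int\varphi(w)\,d\pi\geq\int\varphi\,d\mu_B\qquad(\varphi\in\cS_1).
\]
Let $(X_0,Y_0)$ have law $\pi$.
Lemma \ref{growth} shows that $\mu_A\prec X_0$ and $\mu_B\prec Y_0$.
Let $(X,Y)$ be the sum of $(X_0,Y_0)$ and an independent circularly symmetric complex Gaussian vector whose form is $\Gamma-\Gamma_\pi$.
Then $(X,Y)$ has form $\Gamma$, and the mean value inequality gives $\mu_A\prec X$ and $\mu_B\prec Y$.

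If $A$ is normal, then $\bE|X|^2=\lVert A\rVert_2^2=\int|z|^2\,d\mu_A$.
For a smooth compactly supported real function $u$, both $|z|^2\pm\varepsilon u$ belong to $\cS$ when $\varepsilon$ is small.
Hence $\bE u(X)=\int u\,d\mu_A$, and $X$ has law $\mu_A$.
The same applies to $B$.

(ii) Choose diagonal matrices $D_k,E_k\in\cM_{nk}$ such that the joint empirical distribution of their diagonal entries converges to the law of $(X,Y)$, together with its second moments.
Almost every sequence of independent samples provides such matrices.
It suffices to find $A_k,B_k$ with the required eigenvalues such that $\lVert A_k-D_k\rVert_2\to0$ and $\lVert B_k-E_k\rVert_2\to0$.
We construct $A_k$; the construction of $B_k$ is identical.

Let $p$ be a polynomial.
The matrix $p(S_k)$ has $p(0)$ as its only eigenvalue, and $p(U_k)$ is normal.
As $k\to\infty$, we have $\lVert p(S_k)-p(U_k)\rVert_2\to0$ and $\mu_{p(U_k)}\to p_*m$.
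Take the direct sums $\bigoplus_jp_j(S_k)$ and $\bigoplus_jp_j(U_k)$ for the polynomials in Lemma \ref{density}.
A diagonal argument then gives $A_k\in\cM_{nk}$ with $\mu_{A_k}=\mu_A$, and normal $D_k'\in\cM_{nk}$, such that
\[
\lVert A_k-D_k'\rVert_2\to0,\qquad W_2(\mu_{D_k'},\mu_{D_k})\to0.
\]
By Birkhoff's theorem, the last distance is realized by a permutation of the eigenvalues.
So after conjugating $A_k$ and $D_k'$ by a unitary, we have $\lVert D_k'-D_k\rVert_2\to0$, as required.

If $A$ is normal and $X$ has law $\mu_A$, we may start from $A_k=D_k'=A\otimes I_k$.
At the end we conjugate the pair $(A_k,B_k)$ so that $A_k$ returns to $A\otimes I_k$.
\end{proof}

Part (i) has no analogue for three matrices.
There are three hermitian unitaries in $\cM_2$ with sum zero, whereas three random variables with values $\pm1$ never have sum zero.
\medskip

For $\alpha\in\cP_2$, put $\kappa(\alpha)=\inf\{W_2(\alpha,\beta)\mid\delta_0\prec\beta\}$.

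\begin{corollary}\label{normal}
Let $A\in\cM_n$ be normal and let $B\in\cM_n$ be arbitrary.
Then
\[
\lVert A-B\rVert_2\geq\inf_{\mu_B\prec\beta}W_2(\mu_A,\beta)=\lim_{k\to\infty}\inf\{\lVert A\otimes I_k-T\rVert_2\mid T\in\cM_{nk},\ \mu_T=\mu_B\}.
\]
In particular, $\nu_2(A)\geq\kappa(\mu_A)=\lim_k\nu_2(A\otimes I_k)$, and \eqref{formula} holds.
\end{corollary}
\begin{proof}
Theorem \ref{main}(i), applied to $(A,B)$ and to each pair $(A\otimes I_k,T)$, gives the lower bounds.
Part (ii), applied to an optimal coupling of $\mu_A$ and $\beta$, gives the upper bound for the limit.

It remains to identify $\kappa(\mu_A)^2$ with the infimum in \eqref{formula}.
That infimum equals $\inf\lVert a-p\rVert_{L^2}^2$, taken over all $a$ with distribution $\mu_A$ and all polynomials $p$ with $p(0)=0$.
For fixed $p$, we have $\inf_a\lVert a-p\rVert_{L^2}=W_2(\mu_A,p_*m)$.
To see this, approximate $p$ uniformly by a step function, and subdivide its arcs according to an optimal coupling with $\mu_A$.
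Lemma \ref{density} with $\mu=\delta_0$ completes the proof.
\end{proof}

For a spectrum in convex position, the best function $a$ runs once around the spectrum.

\begin{corollary}\label{convex}
Let $A\in\cM_n$ be normal, and assume that its spectrum is the vertex set of a nondegenerate convex polygon.
List the eigenvalues $\lambda_1,\dots,\lambda_n$ counterclockwise, with equal ones consecutive.
Then
\[
\kappa(\mu_A)^2=|\tau(A)|^2+\sum_{l=1}^\infty\frac{\sin^2(\pi l/n)}{\pi^2l^2}\,\Bigl|\sum_{j=1}^n\lambda_je^{2\pi ijl/n}\Bigr|^2.
\]
\end{corollary}
\begin{proof}
Let $a(e^{i\theta})=\lambda_j$ for $2\pi(j-1)/n\leq\theta<2\pi j/n$.
Write the harmonic extension of $a$ to the unit disc $\bD$ as $f=h+\bar g$, where $h,g$ are holomorphic and $h(0)=0$.
The right-hand side of the asserted formula is $\sum_{l\leq0}|\hat a(l)|^2=\lVert g\rVert_{L^2}^2$.
By Corollary \ref{normal}, it remains to prove $\kappa(\mu_A)\geq\lVert g\rVert_{L^2}$.

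The Rad\'o--Kneser--Choquet theorem for step functions and Lewy's theorem \cite[Sections 3.3 and 2.2]{D} say that $f$ is an orientation preserving diffeomorphism from $\bD$ onto the interior $\Omega$ of the polygon.
In particular, $|g'|<|h'|$.
Let $\Theta$ be the primitive of $gh'$ with $\Theta(0)=0$.
Define functions $\eta$ and $v$ on $\Omega$ by
\[
\eta\circ f=-|g|^2-2\re\Theta,\qquad v(\lambda)=|\lambda|^2+\eta(\lambda).
\]
A direct computation gives $d(v\circ f)=2\re(\bar h\,df)$, that is, $(\nabla v)\circ f=2h$.
The Hessian of $v$ in the direction $df$ is therefore
\[
2\re(\overline{dh}\,df)=|df|^2+|dh|^2-|dg|^2\geq|df|^2.
\]
So $v(\lambda)-\frac12|\lambda|^2$ is convex on $\Omega$.
It follows that the convex function
\[
\chi(z)=\sup_{\lambda\in\Omega}\bigl(2\re(\bar z\lambda)-v(\lambda)\bigr)
\]
has a Lipschitz gradient, and that its Hessian lies between $0$ and $4I$ almost everywhere.
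Put
\[
\psi(z)=|z|^2-\chi(z)=\inf_{\lambda\in\Omega}\bigl(|z-\lambda|^2+\eta(\lambda)\bigr).
\]

We show that $\psi\in\cS$.
For $z=h(\zeta)$, the infimum is attained at $\lambda=f(\zeta)$, so $\psi\circ h=-2\re\Theta$.
Hence $\psi(0)=0$, and $\psi$ is harmonic on $h(\bD)$ because $h'$ has no zeros.
For $z\notin h(\bD)$, the point $\frac12\nabla\chi(z)$ lies in the null set $\partial\Omega$.
By the area formula, the Hessian of $\chi$ is singular almost everywhere outside $h(\bD)$, and so $\Delta\chi\leq4$ there.
Thus $\Delta\psi\geq0$ almost everywhere.
Since $\nabla\psi$ is Lipschitz, $\psi\in\cS$.

Now let $X$ have law $\mu_A$, and let $\delta_0\prec Y$.
Enlarging the probability space, we may assume that $X=a(\xi)$ with $\xi$ uniformly distributed on $\bT$.
For $0<r<1$,
\[
\begin{split}
0=\psi(0)\leq\bE\psi(Y)&\leq\bE|Y-f(r\xi)|^2+\bE\eta(f(r\xi))\\
&=\bE|Y-f(r\xi)|^2-\bE|g(r\xi)|^2.
\end{split}
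\]
Letting $r\to1$, we obtain $\bE|X-Y|^2\geq\lVert g\rVert_{L^2}^2$.
\end{proof}

For example, if $U$ is a unitary matrix of any size with $U^3=I$ and $\tau(U)=0$, then every nilpotent $N$ satisfies
\[
\lVert U-N\rVert_2^2\geq\frac{27}{4\pi^2}\sum_{l=1}^\infty\frac1{(3l-1)^2}=0.2328\ldots,
\]
and the constant is best possible.
\medskip

In a II$_1$ factor no amplification is needed.
We keep the notation $\tau$ and $\lVert\cdot\rVert_2$ for its trace and the associated norm.

\begin{corollary}\label{factor}
Let $\cR$ be a II$_1$ factor that embeds into a tracial ultraproduct of matrix algebras, for instance the hyperfinite one.
If $A\in\cR$ is normal with spectral distribution $\alpha$, then
\[
\inf\{\lVert A-N\rVert_2\mid N\in\cR\text{ is nilpotent}\}=\kappa(\alpha).
\]
\end{corollary}
\begin{proof}
Both sides change by at most $\lVert A-A'\rVert_2$ when $A$ is replaced by a normal element $A'$ commuting with it.
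Approximating $A$ inside a maximal abelian subalgebra, we may assume that $A=\sum_{j=1}^n\lambda_jP_j$, where the $P_j$ are orthogonal projections of trace $1/n$.
For every $k$, the element $A$ then lies in a unital copy of $\cM_{nk}$.
So Corollary \ref{normal} shows that the left-hand side is at most $\kappa(\alpha)$.

Let $N\in\cR$ be nilpotent.
The kernels of its powers give orthogonal projections $Q_1,\dots,Q_d$ with sum $I$ such that $N=\sum_{i<j}Q_iNQ_j$.
A finite partition of unity into projections lifts from the ultraproduct to the matrix algebras.
Lifting $(P_j)$ and $(Q_i)$ separately, we represent $A$ by normal matrices $A_k$ and $N$ by nilpotent matrices $N_k$, with $W_2(\mu_{A_k},\alpha)\to0$ along the ultrafilter.
Corollary \ref{normal} gives $\lVert A_k-N_k\rVert_2\geq\kappa(\mu_{A_k})$, and passing to the limit yields $\lVert A-N\rVert_2\geq\kappa(\alpha)$.
\end{proof}

\medskip

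\end{document}
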